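# A short proof that linear electromagnetic fields carry no topological charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholz, Ciolli, Ruzzi and Vasselli proved that the commutator form of the intrinsic vector potential, if it is bilinear, vanishes on test functions supported in spacelike separated linked loop-shaped regions. We give a short, self-contained proof that works for arbitrary spacelike separated supports. It replaces the reduction to a Hopf link by a polarization argument with two cutoff functions.

## 1. The result

Write points of Minkowski space as $(t,x)\in\mathbb R\times\mathbb R^3$, and write $\perp$ for spacelike separation of sets. A *double cone* is a set $\{|t-t_0|+|x-x_0|\le r\}$ with $r>0$. Let $\mathcal C_1$ be the space of real, smooth, compactly supported, co-closed 1-forms on $\mathbb R^4$.

The universal C\*-algebra $\mathfrak V$ of the electromagnetic field [1, 2] is generated by unitary one-parameter groups $s\mapsto V(s,g)$, $g\in\mathcal C_1$. Of its other relations we need only
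$$
V(s_1,g_1)V(s_2,g_2)=V(1,s_1g_1+s_2g_2) \tag{1}
$$
for $g_1,g_2$ supported in spacelike separated double cones.

Let $(\pi,\mathcal H,\Omega)$ be the GNS representation of a state that is regular in the sense of [2]. Then $\pi(V(s,g))=e^{isA_\pi(g)}$, and the generators have a common invariant dense domain $\mathcal D\ni\Omega$. Put
$$
\sigma_\pi(g_1,g_2)=i\langle\Omega,[A_\pi(g_1),A_\pi(g_2)]\Omega\rangle .
$$

### Previous results

The main theorem of [2] is the following.

> **[2, Proposition 3.4].** Let the state be regular and pure, and let $\sigma_\pi$ be bilinear. If $g_1,g_2\in\mathcal C_1$ are supported in spacelike separated loop-shaped regions that retract onto linked spacelike loops, then $\sigma_\pi(g_1,g_2)=0$.

Its proof replaces the test functions by smeared loops. This uses the causal Poincaré lemma of [1], Poincaré duality, and a non-exactness result going back to Roberts [4]. The loops are then deformed into $\mathbb R^3$ and reduced to a Hopf link by singular homology and Alexander duality. Finally an isotopy exchanges the two circles.

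The same authors later showed that, for two linear potentials $A,B$, the commutator on smeared loops is proportional to the linking number, with a central coefficient $Z_{A,B}=-Z_{B,A}$ [3, Proposition 3.3]. Taking $A=B$ gives the simplest earlier argument known to me. It also passes through Alexander duality and the Hopf link.

For Wightman fields in the vacuum sector, [3, Sections 4–5] analyse the commutators by spectral methods and show, for arbitrary spacelike separated supports, that only massless states contribute. Those methods need covariance and the spectrum condition, which the theorem above does not assume.

### What is new

**Theorem.** *Let $E$ be a real vector space and let $\sigma:\mathcal C_1\times\mathcal C_1\to E$ be bilinear and skew symmetric. Suppose that $\sigma(g_1,g_2)=0$ whenever $g_1,g_2$ are supported in spacelike separated double cones. Then $\sigma(g_1,g_2)=0$ whenever $\operatorname{supp}g_1\perp\operatorname{supp}g_2$.*

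No continuity or covariance of $\sigma$ is assumed, and the supports may have any shape.

**Corollary.** *Take any regular state on $\mathfrak V$, pure or not, and let $\operatorname{supp}g_1\perp\operatorname{supp}g_2$.*

1. *If $\sigma_\pi$ is bilinear, then $\sigma_\pi(g_1,g_2)=0$.*
2. *If $g\mapsto A_\pi(g)|_{\mathcal D}$ is linear, then $[A_\pi(g_1),A_\pi(g_2)]=0$ on $\mathcal D$.*

*Proof.* For test functions in spacelike separated double cones, (1) shows that the two unitary groups commute. Differentiating matrix elements between vectors of $\mathcal D$ at $s_1=s_2=0$ shows that their generators commute on $\mathcal D$. Apply the Theorem to $\sigma_\pi$ for part 1, and to the commutator, with $E=\operatorname{End}\mathcal D$, for part 2. ∎

Part 1 contains [2, Proposition 3.4].

The main contribution is the proof. It uses no loops, linking numbers, singular homology or duality theorems, and no lemma of [1–4]. Besides partitions of unity and Cartan's formula $L_X=d\iota_X+\iota_Xd$, it uses only two cases of the Poincaré lemma [5, §4]:

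- A closed 1-form on an open ball is exact.
- A closed compactly supported 2-form on $\mathbb R^3$ has a compactly supported primitive.

Section 2 contains the new argument, which takes place in $\mathbb R^3$. Section 3 removes the time variable. All forms are real and smooth, and two forms are called *disjoint* if their supports are disjoint.

## 2. The argument in space

For a smooth map $f:W\to\mathbb R/\mathbb Z$, let $df$ be the closed 1-form obtained by differentiating local real lifts of $f$. We first prove a classical fact.

**Lemma 1.** *Let $W\subset\mathbb R^3$ be a finite union of open balls $B_i$. Every closed 1-form $p$ on $W$ is a finite real linear combination of forms $df$ with $f:W\to\mathbb R/\mathbb Z$.*

*Proof.* Write $p=d\lambda_i$ on $B_i$. On each nonempty $B_i\cap B_j$, the difference $z_{ij}=\lambda_i-\lambda_j$ is constant, and
$$
z_{ij}+z_{jk}=z_{ik}\qquad\text{whenever } B_i\cap B_j\cap B_k\ne\emptyset .
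$$
This finite linear system has integer coefficients, so its real solutions are spanned by its integer solutions. Write $z=\sum_m r_mn^m$ with $r_m\in\mathbb R$ and integer solutions $n^m$.

Take a partition of unity $(\phi_k)$ on $W$ subordinate to $(B_k)$, and put $\lambda_i^m=\sum_k\phi_kn^m_{ik}$ on $B_i$. Then $\lambda_i^m-\lambda_j^m=n^m_{ij}$. Hence the $\lambda_i^m$ glue to a map $f_m:W\to\mathbb R/\mathbb Z$, and the functions $\lambda_i-\sum_m r_m\lambda_i^m$ glue to a real function $f_0$. Thus $p=df_0+\sum_m r_m\,df_m$, and we may read $f_0$ modulo $\mathbb Z$. ∎

**Proposition 2.** *Let $\ell(\mu,\nu)\in E$ be defined for all disjoint, closed, compactly supported 2-forms $\mu,\nu$ on $\mathbb R^3$. Suppose that $\ell$ is skew symmetric, is linear in each argument when the other is fixed, and satisfies*
$$
\ell(dc,\nu)=0\quad\text{for every compactly supported 1-form $c$ disjoint from $\nu$.} \tag{2}
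$$
*Then $\ell=0$.*

*Proof.* Fix disjoint $\mu=da$ and $\nu=db$, with $a,b$ compactly supported. Choose $u,v\in C_c^\infty(\mathbb R^3\setminus\operatorname{supp}\nu)$ with
$$
u=1\text{ near }\operatorname{supp}\mu,\qquad v=1\text{ near }\operatorname{supp}u .
$$
Then $du$ and $dv$ are disjoint, so both are supported in $\operatorname{supp}(v-u)$. This compact set misses $\operatorname{supp}\mu\cup\operatorname{supp}\nu$. Cover it by finitely many open balls that also miss these supports, and let $W$ be their union. Both $a$ and $b$ are closed on $W$.

For closed 1-forms $p,q$ on $W$, with no condition on their supports, define the bilinear form
$$
S(p,q)=\ell(du\wedge p,\;dv\wedge q).
$$
Here and below, products with $du$, $dv$ or $v-u$ have compact support in $W$ and are extended by zero to $\mathbb R^3$. Since $du\wedge d\phi=-d(\phi\,du)$, and likewise for $v$, property (2) shows that adding exact forms to $p$ and $q$ does not change $S(p,q)$.

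*Step 1: $S(p,q)=-S(q,p)$ if $p$ and $q$ are disjoint.* We have
$$
dv\wedge p-du\wedge p=d\big((v-u)p\big),
$$
and $(v-u)p$ is disjoint from $q$. The same holds with $p$ and $q$ interchanged. Applying (2) once in each argument gives
$$
S(p,q)=\ell(dv\wedge p,\,dv\wedge q)=\ell(dv\wedge p,\,du\wedge q)=-S(q,p).
$$

*Step 2: $S$ is skew symmetric.* Choose two disjoint 1-forms $\kappa_1,\kappa_2$ on the circle $\mathbb R/\mathbb Z$, each with integral $1$. Each differs from the standard length form by an exact form. For $f:W\to\mathbb R/\mathbb Z$, the forms $p_i=f^*\kappa_i$ are therefore disjoint and differ from $df$ by exact forms. By Step 1,
$$
S(df,df)=S(p_1,p_2)=-S(p_2,p_1)=-S(df,df).
$$
So $S(df,df)=0$. Applying this to $f$, $f'$ and $f+f'$ gives $S(df,df')=-S(df',df)$. Lemma 1 extends this identity to all closed 1-forms on $W$.

*Step 3: $S(b,a)=0$ and $S(a,b)=-\ell(\mu,\nu)$.* Since $u\mu=\mu$ and $u\nu=v\nu=0$,
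$$
du\wedge b=d(ub),\qquad du\wedge a=-\mu+d(ua),\qquad dv\wedge b=\nu+d\big((v-1)b\big).
$$
The forms $ub$, $ua$ and $\mu$ are disjoint from $dv$, and $(v-1)b$ is disjoint from $\mu$. So (2) gives $S(b,a)=0$ and
$$
S(a,b)=-\ell(\mu,\,dv\wedge b)=-\ell(\mu,\nu).
$$

Steps 2 and 3 together give $\ell(\mu,\nu)=0$. ∎

## 3. Removing the time variable

In this section all forms have compact support, and $\alpha\perp\beta$ means $\operatorname{supp}\alpha\perp\operatorname{supp}\beta$. The Hodge star preserves supports and identifies $\mathcal C_1$ with the space $\mathcal Z$ of closed 3-forms on $\mathbb R^4$. We regard the form $\sigma$ of the Theorem as defined on $\mathcal Z$.

For each $\varepsilon>0$, fix $\rho_\varepsilon\in C_c^\infty(-\varepsilon,\varepsilon)$ with integral $1$, and put $\theta_\varepsilon=\rho_\varepsilon(t)\,dt$.

Write $\alpha\in\mathcal Z$ as $dt\wedge\alpha_1(t)+\alpha_2(t)$, where $\alpha_1(t),\alpha_2(t)$ are forms on $\mathbb R^3$. Closedness means $\partial_t\alpha_2=d_x\alpha_1$. Define
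$$
\bar\alpha=\int_{\mathbb R}\alpha_1(s)\,ds,\qquad
\eta(t)=\int_{-\infty}^t\big(\alpha_1(s)-\rho_\varepsilon(s)\bar\alpha\big)\,ds .
$$
Then $d_x\bar\alpha=0$ and $d_x\eta=\alpha_2$, so
$$
\alpha=\theta_\varepsilon\wedge\bar\alpha+d\eta. \tag{3}
$$
The integrand defining $\eta$ has total integral zero. This gives the following support property.

> **(S)** Let $G\supset\operatorname{supp}\alpha$ be compact. Suppose that for each $x$ the set $\{t:(t,x)\in G\}$ is empty or is an interval containing $[-\varepsilon,\varepsilon]$. Then $\operatorname{supp}\eta\subset G$.

**Lemma 3.** *If $\alpha\in\mathcal Z$ and $\zeta$ is a 2-form with $\zeta\perp\alpha$, then $\sigma(d\zeta,\alpha)=0$.*

*Proof.* By a partition of unity, we may assume that $\zeta$ is supported in a double cone $D\perp\operatorname{supp}\alpha$. Put the origin at its centre. Then $D=\{|t|+|x|\le r\}$, and its spacelike complement is $D'=\{|x|>r+|t|\}$. For small $\varepsilon$ and large $R$, the set
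$$
G=\{r+2\varepsilon\le|x|\le R,\ \ |t|\le|x|-r-\varepsilon\}\subset D'
$$
contains $\operatorname{supp}\alpha$. By (S), it contains $\operatorname{supp}\eta$.

Write $\bar\alpha=da$. On the ball $|x|<r+2\varepsilon$ we have $\bar\alpha=0$, so $a=d\lambda$ there for a smooth function $\lambda$. Let $\chi$ be a cutoff supported in that ball and equal to $1$ near $\{|x|\le r+\varepsilon\}$. Replacing $a$ by $a-d(\chi\lambda)$, we may assume that $a$ is supported in $\{|x|>r+\varepsilon\}$.

By (3), $\alpha=d\xi$, where $\xi=\eta-\theta_\varepsilon\wedge a$ is supported in $D'$. Split $\xi$ into finitely many forms $\xi_k$ supported in double cones inside $D'$. The hypothesis on $\sigma$ gives $\sigma(d\zeta,\alpha)=\sum_k\sigma(d\zeta,d\xi_k)=0$. ∎

By bilinearity and skew symmetry, Lemma 3 implies
$$
\sigma(\alpha+d\zeta,\;\beta+d\xi)=\sigma(\alpha,\beta) \tag{4}
$$
whenever $\alpha,\zeta$ are supported in a set $U_1$ and $\beta,\xi$ are supported in a set $U_2\perp U_1$.

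**Lemma 4.** *Let $\alpha,\beta\in\mathcal Z$ with $\alpha\perp\beta$. Let $K,L\subset\mathbb R^3$ be the projections of their supports, which are compact and disjoint. If $2\varepsilon<\operatorname{dist}(K,L)$, then*
$$
\sigma(\alpha,\beta)=\sigma(\theta_\varepsilon\wedge\bar\alpha,\;\theta_\varepsilon\wedge\bar\beta).
$$

*Proof.* For $s\ge0$, let $\alpha^s,\beta^s$ be the pullbacks under $(t,x)\mapsto(e^st,x)$, the flow of $X=t\partial_t$. This multiplies the time coordinates of both supports by $e^{-s}$, so $\alpha^s\perp\beta^s$. It leaves $\bar\alpha$ and $\bar\beta$ unchanged. Cartan's formula gives
$$
\alpha^{s'}-\alpha^s=d\int_s^{s'}\iota_X\alpha^\tau\,d\tau ,
$$
and likewise for $\beta$. Fix $s$, and choose spacelike separated neighbourhoods of the compact supports of $\alpha^s$ and $\beta^s$. For $s'$ close to $s$, the two primitives are supported in these neighbourhoods. By (4), $s\mapsto\sigma(\alpha^s,\beta^s)$ is locally constant, hence constant.

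For large $s$, the forms $\alpha^s$ and $\beta^s$ are supported in the spacelike separated sets $[-\varepsilon,\varepsilon]\times K$ and $[-\varepsilon,\varepsilon]\times L$. Apply (3) to both. By (S), the corresponding forms $\eta$ are supported in these same sets, so (4) gives the claim. ∎

**Proof of the Theorem.** For disjoint closed 2-forms $\mu,\nu$ on $\mathbb R^3$, put
$$
\ell(\mu,\nu)=\sigma(\theta_\varepsilon\wedge\mu,\;\theta_\varepsilon\wedge\nu),\qquad
2\varepsilon<\operatorname{dist}(\operatorname{supp}\mu,\operatorname{supp}\nu).
$$
Lemma 4, applied to the two forms on the right, shows that the value does not depend on $\varepsilon$. Hence $\ell$ is skew symmetric and linear in each argument.

If a 1-form $c$ is disjoint from $\nu$, then $\theta_\varepsilon\wedge c\perp\theta_\varepsilon\wedge\nu$ for small $\varepsilon$. Since $\theta_\varepsilon\wedge dc=-d(\theta_\varepsilon\wedge c)$, Lemma 3 gives (2).

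Proposition 2 now gives $\ell=0$. By Lemma 4, $\sigma(\alpha,\beta)=\ell(\bar\alpha,\bar\beta)=0$ whenever $\alpha\perp\beta$. ∎

## 4. Credits and remarks

The underlying idea, that linking is symmetric while a commutator is skew, is due to [2]. So is the idea of shrinking the time coordinate, which is applied there to loops. Lemma 3 corresponds to [3, Lemma 2.1], which is derived from the causal Poincaré lemma of [1]; here it is proved directly. Formula (3) is the standard homotopy formula for integration along a fibre [5, §4].

The form $S$ is modelled on the Seifert form of knot theory [6], with $du$ and $dv$ playing the role of two parallel copies of a surface. Step 1 is an exchange argument of Eckmann–Hilton type. Combining it with circle-valued maps and polarization is what removes the need to decompose the supports into loops.

Neither algebraic hypothesis of the Theorem can be dropped. Non-linear potentials with non-trivial topological charge are constructed in [2, Section 4]. The commutator between the potentials of the free Maxwell field and of its Hodge dual is bilinear and vanishes for spacelike separated double cones, but it is not skew in the test functions and does not vanish on linked loops [3, 4].
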